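# Bernoulli and finitarily Bernoulli geodesic flows on quotients of trees and CAT(−1) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broise-Alamichel and Paulin proved that a finite mixing Bowen–Margulis measure on a tree quotient is loosely Bernoulli, under a hypothesis on torsion, and Bernoulli for rank one algebraic lattices. We prove the Bernoulli property for every discrete isometry group of every proper CAT(−1) space and every weakly mixing probability measure of product type. For trees, we determine exactly when the isomorphism can be finitary, and exactly when it can have finite mean coding radius. We also extend the algebraic theorem to arbitrary rank, with exponentially fast codes.

## 1. Introduction

### 1.1. Known results

Let Γ be a non-elementary discrete group of automorphisms of a locally finite tree. Broise-Alamichel and Paulin [BP] proved two main theorems.

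* **[BP, Théorème 1.1].** Suppose the Bowen–Margulis measure is finite and mixing, and the Patterson–Sullivan measure gives no mass to fixed sets of nontrivial elliptic elements. Then the geodesic map is *loosely* Bernoulli.
* **[BP, Théorème 1.2].** For a lattice Γ in a rank one semisimple group $G$ over a non-archimedean local field, the square of the geodesic map on $\Gamma\backslash G/M$ is Bernoulli of finite entropy. Their Théorème 5.1 extends this to certain geometrically finite groups.

To my knowledge, the best other results are as follows.

*Trees.* Countable Markov codings were developed in [BM, Kw, BPP], leading to a variational principle and to criteria for exponential mixing. Equilibrium states on countable Markov shifts are Bernoulli up to a period [Sar].

*Continuous time.* The Bernoulli property is known for compact negatively curved manifolds [OW, Rat], geometrically finite hyperbolic manifolds [Ru1], and torsion-free convex cocompact groups on CAT(−1) spaces [CLT]. For general discrete groups one has mixing [Bab, Rob, PPS, BPP] and uniqueness of equilibrium states [DT].

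*Homogeneous spaces.* Translations are known to be Bernoulli for real semisimple groups [Dan, Kan]. Over non-archimedean fields, compact quotients were treated in [Moz] and rank one in [BP].

### 1.2. New results

"Bernoulli" means isomorphic to an i.i.d. process, possibly of infinite entropy. A measure $m$ on a quotient by Γ and its invariant lift $\tilde m$ are related by $\int f\,d\tilde m=\int\sum_\gamma f\circ\gamma\,dm$.

Let $X$ be a proper CAT(−1) space, Γ a discrete group of isometries, $\mathcal GX$ the space of geodesic lines, and $(g_t)_{t\in R}$ the geodesic flow, with $R=\mathbb R$. For a simplicial tree we also allow $R=\mathbb Z$, in which case Γ acts simplicially and geodesics have their origin at a vertex.

An invariant probability measure $m$ on $\Gamma\backslash\mathcal GX$ lifts to $\tilde m=J\otimes dt$, where $J$ is a measure on pairs of distinct points of $\partial X$. Say that $m$ has **product type** if $J$ is absolutely continuous with respect to a product of two finite measures.

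**Theorem A.** *If $m$ has product type and is weakly mixing, then $g_t$ is Bernoulli for every $t\neq0$.*

There is no hypothesis on torsion, geometric finiteness, pinching or entropy. The theorem covers all finite mixing Bowen–Margulis measures, and all finite mixing Gibbs measures of [PPS, BPP, DT].

For trees we can describe the quality of the isomorphism. The **$n$-window** of a point $\Gamma\ell$ is the Γ-orbit of the segment $\ell|_{[-n,n]}$. The $n$-window of a sequence is its restriction to $[-n,n]$.

For a factor map $F$, the **coding radius** $\rho_n(y)$ is the least $\rho$ such that the $\rho$-window of $y$ determines the $n$-window of $Fy$, up to null sets. The map is **finitary** if every $\rho_n$ is almost surely finite. A **finitary isomorphism** is finitary in both directions. It is **exponential** if all coding radii, in both directions, have exponential tails. In finitary statements, Bernoulli shifts have finite or countable alphabets.

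Let Γ be a non-elementary discrete group of automorphisms of a locally finite tree $T$. Suppose it has a finite Bowen–Margulis measure, built from a Patterson–Sullivan density $(\mu_x)$ of dimension $\delta\in(0,\infty)$. The measure is then ergodic, and the support of $\mu_x$ is the limit set [Rob, Ch. 1]. We therefore replace $T$ by its minimal invariant subtree.

For a finite nonempty set $K$ of vertices, let $\mathcal E_K(n)$ be the number of segments of length $n$ from $K$ to $\Gamma K$ with no interior vertex in $\Gamma K$. Put
$$\delta_\infty=\inf_K\ \limsup_{n\to\infty}\tfrac1n\log\mathcal E_K(n).$$
The condition $\delta_\infty<\delta$ is strong positive recurrence, as in [ST].

As in [BP], let $N=1$, or let $N=2$ if Γ preserves the bipartition of $T$. Let $Y_N$ be the quotient of the set of geodesics whose origin is at distance in $N\mathbb Z$ from a base vertex. Give it the map $g_N$ and the normalized Bowen–Margulis measure.

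**Theorem B.** *Assume that $Y_N$ is mixing.*

1. *It is Bernoulli, with entropy $N\delta$.*
2. *It is finitarily isomorphic to a Bernoulli shift if and only if $\delta_\infty<\delta$. Otherwise it is not even a finitary factor of one.*
3. *It has a finitary isomorphism onto a finite-alphabet Bernoulli shift with $\int\rho_0<\infty$ if and only if $\delta_\infty<\delta$ and $e^{N\delta}$ is an integer. In that case it is exponentially isomorphic to the uniform Bernoulli shift on $e^{N\delta}$ symbols.*

*The conditions in (3) hold for all the systems of [BP, Théorème 1.2].*

Finally, let $G$ be a second countable, totally disconnected, locally compact group, Γ a lattice, and $a\in G$. For a compact open subgroup $U$, put
$$U_\pm=\bigcap_{n\ge0}a^{\pm n}Ua^{\mp n},\qquad U_0=U_+\cap U_-,\qquad \lambda(U)=[U:U\cap aUa^{-1}].$$
The subgroup $U$ is *tidy above* if $U=U_+U_-$. Such subgroups form a neighbourhood basis of the identity [Wil, Lemma 1]. The $n$-window of a point of $\Gamma\backslash G/U_0$ is its image modulo $\bigcap_{|i|\le n}a^iUa^{-i}$.

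**Theorem C.**

1. *If right translation by $a$ on $\Gamma\backslash G$ is totally ergodic, then it is Bernoulli. Its entropy is the supremum of $\log\lambda(U)$ over subgroups $U$ that are tidy above.*
2. *Let $G$ be the group of rational points of a simply connected, absolutely almost simple, isotropic group over a non-archimedean local field. If $a^n\to\infty$ and $U$ is tidy above, then $\Gamma\backslash G/U_0$ is exponentially isomorphic to the uniform Bernoulli shift on $\lambda(U)$ symbols.*
3. *In (2), suppose $a$ lies in a maximal split torus $S$, with $|\alpha(a)|\ne1$ for every root α. Let $M$ be the maximal compact subgroup of the centralizer of $S$, and put $\lambda=\prod_{|\alpha(a)|>1}|\alpha(a)|^{\dim\mathfrak g_\alpha}$, using the normalized absolute value. Then $\Gamma\backslash G/M$ is exponentially isomorphic to the uniform shift on λ symbols, and $\Gamma\backslash G$ is Bernoulli of entropy $\log\lambda$.*

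Statement B(1) is within reach of existing Markov methods. The results claimed as new are Theorem A, Theorem B(2) and B(3), and Theorem C.

### 1.3. Isomorphism theorems used

**(O1)** [Orn] A finite-valued stationary process $(\zeta_n)$ is Bernoulli if it is very weak Bernoulli, that is, if
$$\mathbb E\,\bar d_n\big(\mathrm{law}(\zeta_1,\dots,\zeta_n\mid \zeta_i,\ i\le0),\ \mathrm{law}(\zeta_1,\dots,\zeta_n)\big)\to0 .$$
Here $\bar d_n$ is the least expected proportion of disagreements over all couplings.

**(O2)** [Orn] A system generated by an increasing sequence of Bernoulli factors is Bernoulli.

**(R)** [Ru2; Spi, Theorem 1.1] A mixing countable-state Markov chain in which the return time to some state has an exponential tail is finitarily isomorphic to a Bernoulli shift.

**(BBG)** [BBG] Two mixing, strongly positive recurrent Markov shifts of equal finite positive entropy, equipped with their unique measures of maximal entropy, are exponentially isomorphic.

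The last class contains the full shifts on finitely many symbols. It also contains the edge shift of a bouquet with $f_n$ cycles of length $n$, whenever $\lambda>1$ and
$$\sum f_n\lambda^{-n}=1,\qquad \limsup f_n^{1/n}<\lambda,\qquad \gcd\{n:f_n>0\}=1.$$
That shift has entropy $\log\lambda$.

## 2. Proof of Theorem A

As in [OW], we verify the very weak Bernoulli property by matching orbits along stable leaves. The matching will come from ergodicity on the space of horospheres, so no uniform estimates are needed. Ledrappier [Led] proved a related product criterion for symbolic processes.

Write $Y=\Gamma\backslash\mathcal GX$ and fix $g=g_{t_0}$ with $t_0>0$. By weak mixing, $g$ and $g\times g$ are ergodic. Give $\mathcal GX$ the metric $\int d(\ell(t),\ell'(t))e^{-2|t|}dt$, and give $Y$ the quotient metric. Let $dt$ be Haar measure on $R$, and put $I_\varepsilon=[0,\varepsilon]\cap R$.

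Let $b_\xi$ be the Busemann function at ξ that vanishes at a base point $o$, taken to be a vertex if $R=\mathbb Z$. We use the coordinates
$$\ell=(\xi,\eta,t)=\big(\ell^-,\ \ell^+,\ b_{\ell^-}(\ell(0))\big).$$
Define two maps to $H=\partial X\times R$:
$$u(\ell)=(\xi,t),\qquad s(\ell)=\big(\eta,-b_\eta(\ell(0))\big)=\big(\eta,\ t+c(\xi,\eta)\big).$$
Here $c=2(\xi|\eta)_o$ is twice the Gromov product, which is continuous off the diagonal.

The fibres of $u$ and $s$ are the strong unstable and strong stable leaves. By the CAT(−1) inequality (see [BPP, Lemma 2.4]),
$$d(g_t\ell,g_t\ell')=O(e^{-|t|})\quad\begin{cases}\text{as }t\to+\infty,&\text{if }s(\ell)=s(\ell'),\\ \text{as }t\to-\infty,&\text{if }u(\ell)=u(\ell').\end{cases}\tag{2.1}$$

Write $J=h\cdot(\nu^-\otimes\nu^+)$ with $\nu^\pm$ probability measures. Restrict $\nu^+$ to the set where $\int h(\xi,\eta)\,d\nu^-(\xi)>0$, and renormalize. Then $\nu^+$ has the same null sets as the second marginal of $J$. Hence $\kappa=\nu^+\otimes dt$ has the same null sets as $s_*\tilde m$. The natural action of Γ on $H$ makes $s$ equivariant, so it preserves the class of κ.

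**Lemma 2.1.** *The action of Γ on $(H,\kappa)$ is ergodic.*

*Proof.* We use a variant of the Hopf argument. Let $E\subset H$ be Borel and invariant, so that $f=1_E\circ s$ descends to $Y$. Let $F$ be the average of $f\circ g_t$ over $t\in I_\sigma$. Then $F$ is a function of $s$, and $|F\circ g_t-F|\le C|t|$ for some $C>0$. Since $F\to f$ in $L^2$ as $\sigma\to0$, it suffices to show that $F$ is almost everywhere constant.

Fix $\varepsilon>0$. Choose disjoint open sets $O^\pm\subset\partial X$ such that $J(O^-\times O^+)>0$ and $c$ oscillates by less than ε on $O^-\times O^+$. Put $D=\{h>0\}\cap(O^-\times O^+)$. For almost every point of $D$, both sections of $D$ through it have positive measure. Therefore the set
$$\{(\xi,\eta,\xi',\eta'):\ (\xi,\eta),\ (\xi,\eta'),\ (\xi',\eta')\in D\}$$
has positive $(\nu^-\otimes\nu^+)^{\otimes2}$-measure.

Sample a point of this set with the normalized measure. Independently, sample $t,t'$ uniformly in $I_\varepsilon$. Set
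$$x=(\xi,\eta,t),\qquad z=(\xi,\eta',t),\qquad y=(\xi',\eta',t').$$
The law of $(x,y)$ is absolutely continuous with respect to $\tilde m\otimes\tilde m$, and that of $z$ with respect to $\tilde m$.

The points $s(z)$ and $s(y)$ differ by a translation of size at most $2\varepsilon$. So $|F(g^{-n}z)-F(g^{-n}y)|\le2C\varepsilon$ for all $n$.

Also $F(g^{-n}x)-F(g^{-n}z)\to0$ in probability. Indeed, this holds for bounded Lipschitz functions by (2.1), since $u(x)=u(z)$. Those functions are dense in $L^1(m)$. The laws of $g^{-n}x$ and $g^{-n}z$ in $Y$ are absolutely continuous with respect to $m$ uniformly in $n$, because $m$ is invariant. So the convergence passes to $F$.

Let $B=\{(y_1,y_2):|F(y_1)-F(y_2)|>3C\varepsilon\}$. We have shown that $\mathbb P((g^{-n}x,g^{-n}y)\in B)\to0$. By ergodicity of $g\times g$, the Cesàro means of these probabilities tend to $(m\otimes m)(B)$. Thus $B$ is null for every ε, and $F$ is constant almost everywhere. ∎

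**Lemma 2.2.** *Any two probability measures $\alpha,\beta\ll\kappa$ have a coupling carried by pairs of points in the same Γ-orbit.*

*Proof.* Enumerate Γ as $\gamma_1,\gamma_2,\dots$. Start from $\alpha_0=\alpha$ and $\beta_0=\beta$, and put
$$\theta_i=\min(\alpha_{i-1},\gamma_i^{-1}\beta_{i-1}),\qquad\alpha_i=\alpha_{i-1}-\theta_i,\qquad\beta_i=\beta_{i-1}-\gamma_i\theta_i .$$
The decreasing limits $\alpha_\infty,\beta_\infty$ have equal mass, and $\gamma\alpha_\infty\perp\beta_\infty$ for all γ. By Lemma 2.1, both vanish. The required coupling is $\sum_i(\mathrm{id},\gamma_i)_*\theta_i$. ∎

**Good partitions.** Fix $y_0\in Y$. Integration in $r$ shows that, for almost every $r>0$,
$$\sum_{n\ge1}m\{y:|d(y,y_0)-r|\le n^{-2}\}<\infty.$$
Choose a countable base of $Y$ consisting of balls $B(y_0,r)$ with this property. Let $P$ be the partition generated by finitely many of them, and let $P_n(\ell)$ be the atom containing $g^n\Gamma\ell$. By (O1) and (O2), it suffices to prove that $(P_n)$ is very weak Bernoulli.

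By the Borel–Cantelli lemma and (2.1), almost every $\ell$ satisfies the following for **every** $\ell'$:
$$\begin{aligned}s(\ell')=s(\ell)&\ \Rightarrow\ P_n(\ell')=P_n(\ell)\text{ for all large }n,\\ u(\ell')=u(\ell)&\ \Rightarrow\ P_{-n}(\ell')=P_{-n}(\ell)\text{ for all large }n.\end{aligned}\tag{2.2}$$

From now on, $\ell$ is a random geodesic with law $\chi\tilde m$, where $\chi\geq0$ and $\sum_\gamma\chi\circ\gamma=1$. Thus $\Gamma\ell$ has law $m$. Let $\Pi=(P_n(\ell))_{n\le0}$ be its past.

**Lemma 2.3.** *Almost surely, the conditional law of $\ell^+$ given Π is absolutely continuous with respect to $\nu^+$.*

*Proof.* Let $\ell'$ be a conditionally independent copy of $\ell$ given $u(\ell)$. The law of $(u(\ell),\ell^+)$ is absolutely continuous with respect to $(\nu^-\otimes dt)\otimes\nu^+$. So the law of $\ell^+$ given $u(\ell)$ is almost surely $\ll\nu^+$. This is also its law given $\ell'$.

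Let $W$ be the list of pairs $(n,P_n(\ell))$ with $n\le0$ and $P_n(\ell)\ne P_n(\ell')$. By (2.2), this list is almost surely finite, so $W$ takes countably many values. Conditioning further on a countably valued variable preserves absolute continuity. Hence the law of $\ell^+$ given $(\ell',W)$ is $\ll\nu^+$.

Finally, Π is a function of $(\ell',W)$. So the law given Π is an average of measures $\ll\nu^+$. ∎

**End of the proof.** Put $\Delta(t)=m\{y:P(g_ty)\ne P(y)\}$, which tends to $0$ with $t$. Fix $\varepsilon>0$, and let θ be uniform in $I_\varepsilon$ and independent of $\ell$. By the theorems of Birkhoff and Fubini, almost surely
$$\{n\geq1:P_n(\ell)\ne P_n(g_\theta\ell)\}\ \text{ has density }\Delta(\theta).\tag{2.3}$$

Condition on $\Pi=\pi$. For almost every π, (2.3) still holds almost surely. Moreover, the conditional law of $s(g_\theta\ell)$ is $\ll\kappa$: Lemma 2.3 controls the first coordinate, and adding θ controls the second.

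Apply Lemma 2.2 to this law and to the unconditional law of $s(\ell)$. By disintegration, we obtain a joint law for $(\ell,\theta,\ell'')$ with three properties:

* $(\ell,\theta)$ has its conditional law given π;
* $\ell''$ has law $\chi\tilde m$;
* $s(\ell'')\in\Gamma s(g_\theta\ell)$.

By (2.2), applied to $\ell''$, we have $P_n(\ell'')=P_n(g_\theta\ell)$ for all large $n$. Together with (2.3), this gives
$$\limsup_n\ \bar d_n\big(\mathrm{law}(P_1,\dots,P_n\mid\Pi=\pi),\ \mathrm{law}(P_1,\dots,P_n)\big)\le\sup_{I_\varepsilon}\Delta .$$
Let $\varepsilon\to0$ along a sequence. The limit is zero for almost every π, and dominated convergence gives the condition in (O1). Theorem A follows. ∎

## 3. Quotients of Markov measures

Theorems B and C will follow from one statement about directed graphs.

Let a countable group Γ act with finite vertex stabilizers on a countable, locally finite directed graph with vertex set $V$. Assume that there are no multiple arrows, and that every vertex has incoming and outgoing arrows. Let Ω be the space of bi-infinite paths.

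Suppose that $\tilde m$ is a shift-invariant measure on Ω giving the cylinder of each path $q=(q_0,\dots,q_n)$ the mass
$$\tilde m[q]=l(q_0)\,\lambda^{-n}\,r(q_n).$$
Here $\lambda\ge1$, and $l,r$ are positive Γ-invariant functions on $V$. Assume that the quotient measure $m$ on $Y=\Gamma\backslash\Omega$ is a probability measure, ergodic under the shift Φ. Windows are Γ-orbits of paths $\omega|_{[-n,n]}$.

Let $\langle q\rangle\subset Y$ be the image of $[q]$, and let $\Gamma_q$ be the pointwise stabilizer of $q$. Since $\sum_\gamma1_{[q]}\circ\gamma=|\Gamma_q|\,1_{\langle q\rangle}$, we have
$$m\langle q\rangle=l(q_0)\,\lambda^{-n}\,r(q_n)\,/\,|\Gamma_q|.\tag{3.1}$$

Consider the following condition.

**(E)** For some finite $K\subset V$, the measure $m\{\Gamma\omega:\omega_i\notin\Gamma K\text{ for }1\le i\le n\}$ decays exponentially in $n$.

**Theorem 3.1.** *Suppose $(Y,m,\Phi)$ is totally ergodic.*

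1. *It is Bernoulli of entropy $\log\lambda$.*
2. *If it is a finitary factor of a Bernoulli shift, then (E) holds. If (E) holds, it is finitarily isomorphic to a Bernoulli shift.*
3. *If it has a finitary isomorphism onto a finite-alphabet Bernoulli shift with $\int\rho_0<\infty$, then λ is an integer. If (E) holds and λ is an integer, it is exponentially isomorphic to the uniform shift on λ symbols.*

### 3.1. A renewal word

Because of torsion, the orbits of short subpaths need not determine the orbit of a long path. To overcome this, choose a finite path $w=(w_0,\dots,w_L)$ with $|\Gamma_w|$ **as small as possible**. If a finite path $q$ contains $w$, then $\Gamma_q\subset\Gamma_w$, and minimality forces equality. Thus
$$\Gamma_w\text{ fixes every path containing }w.\tag{3.2}$$
The same holds for each translate of $w$.

A **loop** of length $|p|=n\ge1$ is a path $p=(p_0,\dots,p_{n+L})$ that begins with $w$, and for which $n$ is the least positive $k$ with $p|_{[k,k+L]}\in\Gamma w$. Let $\mathcal L$ be the set of loops. The number $f_n$ of loops of length $n$ is finite.

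Put $A=\langle w\rangle$, and let τ be the return time to $A$. Let $Y'$ be the conull set of points that visit $A$ infinitely often in both time directions.

Take $\Gamma\omega\in Y'$, with visit times $\dots<t_0\le0<t_1<\cdots$. By (3.2), the path $\omega|_{[t_i,t_{i+1}+L]}$ has exactly one translate $p^i\in\mathcal L$. Define
$$Z_n=(p^i,\ n-t_i)\qquad\text{for }t_i\le n<t_{i+1}.$$

**Lemma 3.2.** *The map $Z$ is a bijection from $Y'$ onto the edge shift of the bouquet with $f_n$ cycles of length $n$. Under $m(\cdot\mid A)$, the loops $p^i$ are independent, each with law $p\mapsto\lambda^{-|p|}$. The coding radii satisfy*
$$\rho_0\le\max(|t_0|,t_1)+L\ \text{ for }Z,\qquad \rho_n\le n\ \text{ for }Z^{-1}.$$

*Proof.* Suppose a path ends with $\gamma w$, and let $p$ be a loop. By (3.2), exactly one translate of $p$ begins with $\gamma w$. Attach it, overlapping along $\gamma w$. Similarly, exactly one translate of $p$ ends with a given translate of $w$, so loops can be attached uniquely on the left.

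Every subpath of length $L$ of the result lies in one of the attached pieces. So no extra translates of $w$ are created.

It follows that finite sequences of loops correspond bijectively to orbits of paths that begin and end with translates of $w$. Likewise, $\mathcal L^{\mathbb Z}$ corresponds bijectively to $A\cap Y'$. This proves bijectivity and the bounds on the radii.

Let $q$ be the path beginning with $w$ that is built from $p^0,\dots,p^k$. It ends in $\Gamma w_L$ and has stabilizer $\Gamma_w$. So (3.1) gives
$$m\langle q\rangle=m(A)\prod_i\lambda^{-|p^i|}.$$
Since the first return map preserves $m(\cdot\mid A)$, the loops are independent with the stated law. ∎

In particular, $\sum f_n\lambda^{-n}=1$, and $Z$ is a stationary irreducible Markov chain. It runs through a loop, then chooses the next loop $p$ with probability $\lambda^{-|p|}$.

**Lemma 3.3.** *If (E) holds, then τ has an exponential tail. Equivalently, $\limsup f_n^{1/n}<\lambda$.*

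*Proof.* Enlarge $K$ to contain $w_L$. Let $\mathbb P_v$ be the law of the Markov chain on $V$ started at $v$, with transition probability $r(v'')/(\lambda r(v'))$ along each arrow $v'\to v''$. For Γ-invariant events that depend on the future, $\mathbb P_v$ agrees with $m(\cdot\mid\langle v\rangle)$.

Let $\sigma_j$ be the $j$-th return time to $\Gamma K$. By (E), there are $\theta>0$ and $C$ such that $\mathbb E_ve^{\theta\sigma_1}\le C$ for all $v\in\Gamma K$. The strong Markov property gives $\mathbb E_ve^{\theta\sigma_j}\le C^j$.

By ergodicity, from each $v\in K$ there is a path of positive length that ends with a translate of $w$. So there are $b\ge1$ and $c>0$ such that, from any vertex of $\Gamma K$, the chain follows such a path of length at most $b$ with probability at least $c$.

We have $\sigma_{(j+1)b}\ge\sigma_{jb}+b$. Hence the probability that no such path has been completed by time $\sigma_{jb}$ is at most $(1-c)^j$. Starting at $w_L$, we obtain
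$$m(\tau>n\mid A)\le(1-c)^j+C^{jb}e^{-\theta n}.$$
Take $j=\lfloor\varepsilon n\rfloor$ with ε small. ∎

### 3.2. Proof of Theorem 3.1

**(1)** Total ergodicity makes the chain $Z$ aperiodic. So the law of $Z_n$ given $Z_0$ converges in total variation to the stationary law. Every finite-valued function of the state therefore defines a process satisfying (O1). By (O2), $Y$ is Bernoulli. The formulas of Abramov and Kac give its entropy:
$$m(A)\sum_{p\in\mathcal L}\lambda^{-|p|}\,|p|\log\lambda=\log\lambda.$$

**(2)** The first implication is Smorodinsky's obstruction (see [Ru2]). Under a finitary factor map from a Bernoulli shift, the preimage of $\langle v\rangle$ contains a cylinder of positive measure, up to a null set. Translates of this cylinder with disjoint supports are independent. This gives (E) with $K=\{v\}$.

Conversely, assume (E). By Lemma 3.3, the i.i.d. loop lengths have an exponential tail. The number of loops before a given loop recurs is geometric. So the return time of $Z$ to a state $(p,0)$ has an exponential tail. Now apply (R) and Lemma 3.2.

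**(3), sufficiency.** If $\lambda=1$, there is a single loop, of length $1$, and $Y$ is a point up to a null set. Let $\lambda\ge2$. By Lemma 3.3, (BBG) applies to the bouquet and to the full shift on λ symbols. By (1), the law of $Z$ is the measure of maximal entropy of the bouquet. We obtain an exponential isomorphism $F'$ from $Z$ to the uniform shift.

By Lemmas 3.2 and 3.3, the radius $\rho_0^Z$ has an exponential tail. For $F=F'\circ Z$, stationarity gives
$$m(\rho_0^F>2n)\le m(\rho_0^{F'}\circ Z>n)+(2n+1)\,m(\rho_0^Z>n).$$
Also $\rho_k^F\le k+\max_{|i|\le k}\rho_0^F\circ\Phi^i$. By Lemma 3.2, the radii of $F^{-1}$ are at most those of $F'^{-1}$. So $F$ is exponential.

**(3), necessity.** The argument is in the spirit of Parry's information obstruction [Par]. Let $F$ be such an isomorphism onto the Bernoulli shift with probability vector $\mathbf p$, and write $Fy=(\zeta_i)$. By (1), $\mathbf p$ has entropy $\log\lambda$.

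Choose $k$ with $2\sum_{j\ge k}m(\rho_0>j)<1/8$. For each $n$, with probability at least $7/8$,
$$\rho_0(\Phi^iy)\le k+\min(i,n-i)\qquad\text{for all }0\le i\le n.$$
On this event, the orbit of $\omega|_{[-k,n+k]}$ determines $\zeta_0,\dots,\zeta_n$. So (3.1) gives
$$\prod_{i=0}^n\mathbf p(\zeta_i)\ \ge\ \frac{l(\omega_{-k})}{|\Gamma_{\omega_{-k}}|}\;r(\omega_{n+k})\;\lambda^{-n-2k}.$$
The first two factors on the right are positive random variables whose laws do not depend on $n$. Hence there is $C$ such that, for every $n$,
$$m\Big(\sum_{i=0}^n\big(-\log\mathbf p(\zeta_i)-\log\lambda\big)\le C\Big)\ge\frac34 .$$
The summands are i.i.d., bounded and centred. If their variance were positive, this probability would tend to $1/2$ by the central limit theorem. So every nonzero entry of $\mathbf p$ equals $1/\lambda$, and λ is an integer. ∎

## 4. Trees

### Proof of Theorem B

Let $V$ be the set of oriented edges of $T$ whose origin is at distance in $N\mathbb Z$ from the base vertex. Draw an arrow $e\to e'$ when some geodesic traverses $e$ during $[0,1]$ and $e'$ during $[N,N+1]$. Then $\Gamma\backslash\Omega=Y_N$. The two notions of window agree up to a linear change of scale.

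Let $\partial^-e$ and $\partial^+e$ be the sets of ends behind and ahead of $e$. Put
$$l(e)=\mu_{o(e)}(\partial^-e),\qquad r(e)=\mu_{o(e)}(\partial^+e).$$
These are positive because $T$ is minimal. By conformality, the Bowen–Margulis mass of the cylinder $[e_0,\dots,e_n]$ is
$$\mu_{o(e_0)}(\partial^-e_0)\,\mu_{o(e_0)}(\partial^+e_n)=l(e_0)\,e^{-N\delta n}\,r(e_n).$$
After normalization, Theorem 3.1 applies with $\lambda=e^{N\delta}$. To obtain (1)–(3), it remains to show that (E) is equivalent to $\delta_\infty<\delta$.

Work with the Bowen–Margulis measure on all of $\Gamma\backslash\mathcal GT$, which equals $Y_2\sqcup g_1Y_2$ when $N=2$. Finite sets can be enlarged by their neighbours. So (E) says that, for some finite nonempty vertex set $K$, the measure of
$$\{\Gamma\ell:\ell(t)\notin\Gamma K\text{ for }t=1,\dots,n\}$$
decays exponentially.

Let $a_k$ be the measure of the set of geodesics that start in $\Gamma K$ and first return to it at time $k$. By ergodicity, the displayed set has measure $\sum_{k>n}(k-n)a_k$. This decays exponentially if and only if $a_k$ does.

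By (3.1), each orbit of segments of length $k$ with both endpoints in $\Gamma K$ has mass comparable to $e^{-\delta k}$, with constants depending only on $K$. Each such orbit has at least one, and boundedly many, representatives starting in $K$. Thus $a_k\asymp\mathcal E_K(k)e^{-\delta k}$, which proves the equivalence.

Finally, consider the systems of [BP, Théorème 1.2], which are mixing by that theorem. The tree is biregular, of degrees $q_0+1$ and $q_1+1$, and $e^{2\delta}=q_0q_1$ is an integer.

By [Lub], the quotient is a finite graph with finitely many cuspidal rays attached. Let $K$ project onto the finite graph. For $n\ge2$, a segment counted by $\mathcal E_K(n)$ climbs a cusp for $n/2$ steps and then descends. The climb is determined by its first edge. The number of descents is at most the size of a sphere of radius $n/2$. So $\mathcal E_K(n)=O(e^{\delta n/2})$ and $\delta_\infty\le\delta/2$. ∎

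### The other cases of Theorem B occur

*Finitary, but never with finite mean radius.* Take the fundamental group of a finite connected non-bipartite graph with degrees $3$ and $4$, both occurring. The geodesic map is mixing [BP, §3], and $\delta_\infty=-\infty$. The Perron–Frobenius theorem, applied to the non-backtracking matrix, gives $2<e^\delta<3$.

*Bernoulli, but not finitarily.* Build a graph of groups on a ray $x_0,x_1,\dots$ as follows.

* The edge $x_nx_{n+1}$ has group $A_n=(\mathbb Z/3)^{\lfloor\sqrt n\rfloor}$.
* For $n\ge1$, the vertex $x_n$ has group $A_n$ if $n$ is a square, and $A_n\times\mathbb Z/2$ otherwise.
* The vertex $x_0$ has group $\mathbb Z/2$, and carries one extra loop edge with group $\mathbb Z/2$.

The Bass–Serre tree is $4$-regular, and its visual measures form a density of dimension $\log3$. The geodesics with origin over $x_n$ have mass comparable to $3^{-\sqrt n}$, so the Bowen–Margulis measure is finite. It is mixing because the loop edge gives an element of translation length $1$ [BPP, Theorem 4.17].

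Geodesics starting over $x_{2n}$ stay over $\{x_j:j\ge n\}$ for $n$ steps. Their mass is comparable to $3^{-\sqrt{2n}}$, so (E) fails.

## 5. Homogeneous spaces: proof of Theorem C

**(1)** Let $U$ be tidy above. We use Möller's graph [Möl]: its vertex set is $G/U$, with an arrow $gU\to g'U$ when $g^{-1}g'\in UaU$.

Every out-degree is $\lambda(U)$. So is every in-degree, because a group with a lattice is unimodular. Constant functions $l,r$ therefore define a $G$-invariant measure $\tilde m$ on Ω as in §3, with $\lambda=\lambda(U)$. Vertex stabilizers in Γ are compact and discrete, hence finite.

Consider the path $\omega^0=(a^nU)_{n\in\mathbb Z}$. The group $U_-$ fixes its vertices of index $n\le0$, and $U_+$ fixes those of index $n\ge0$. Since $U=U_-U_+$, we have $UaU=U_-aU$. So $U_-$ is transitive on the out-neighbours of the vertex $U$.

By induction, $G$ is transitive on paths of each finite length. By compactness, it is transitive on Ω. Thus $g\mapsto g\omega^0$ identifies $G/U_0$ with Ω. It carries right translation by $a$ to the shift, and Haar measure to a multiple of $\tilde m$. It also respects windows.

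By Theorem 3.1(1), the factor $\Gamma\backslash G/U_0$ is Bernoulli of entropy $\log\lambda(U)$. Let $U$ decrease through a neighbourhood basis of subgroups that are tidy above. The corresponding factors increase and generate. Now (O2), and continuity of entropy along increasing factors, prove (1).

**(2)** We use two known facts.

* In a unitary representation of $G$ with no nonzero invariant vector, matrix coefficients vanish at infinity [HM]. In particular, $a$ is mixing on $\Gamma\backslash G$.
* The representation π of $G$ on $L^2_0(\Gamma\backslash G)$ has no almost invariant vectors [BL, Theorem 1].

By Theorem 3.1(3), it suffices to prove (E).

The process $\Gamma\omega_n\in\Gamma\backslash G/U$ is a stationary Markov chain, with transition operator $Qf(x)=\int_Uf(xua)\,du$. We claim that $Q$ has spectral radius less than $1$ on $U$-invariant $L^2$ functions of mean zero.

Otherwise, this contraction has an approximate eigenvalue $z$ with $|z|=1$. So there are $U$-invariant unit vectors $v_j\in L^2_0$ with
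$$\langle\pi(a)v_j,v_j\rangle=\langle Qv_j,v_j\rangle\to z.$$
It follows that $\|\pi(a)v_j-zv_j\|\to0$.

The functions $g\mapsto\langle\pi(g)v_j,v_j\rangle$ are $U$-bi-invariant. A subsequence therefore converges, uniformly on compact sets, to a positive definite function ψ with $\psi(a^n)=z^n$. Write $\psi(g)=\langle\pi'(g)v,v\rangle$ with $\|v\|=1$.

By [HM], $\psi(a^n)$ tends to the squared norm of the invariant component of $v$. Since $|\psi(a^n)|=1$, the vector $v$ is invariant and $\psi\equiv1$. Then the $v_j$ are almost invariant, which contradicts [BL]. This proves the claim.

Hence $Q^k$ converges in norm to the projection $E$ onto the constants. Fix a state, of mass $c>0$, and let $D$ be multiplication by the indicator of its complement. Since $\|DED\|=1-c$, we have $\|DQ^kD\|<1$ for some $k$. The probability of avoiding that state at times $0,k,\dots,jk$ is at most $\|DQ^kD\|^j$. This proves (E).

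**(3)** Let $N^+$ and $N^-$ be the unipotent subgroups that $a$ expands and contracts, respectively. Let $I$ be the Iwahori subgroup of a chamber in the apartment of $S$, and put $I^\pm=I\cap N^\pm$. The Iwahori factorization [Tit, §3.1] gives
$$I=I^-MI^+,\qquad aI^-a^{-1}\subset I^-,\qquad a^{-1}I^+a\subset I^+ .$$
Since $a$ centralizes $M$, the group $I$ is tidy above. Uniqueness of the factorization in the big cell gives $I_0=M$ and $\lambda(I)=[I^-:aI^-a^{-1}]=\lambda$. So (2) applies to $\Gamma\backslash G/M$.

If $U\subset I$ is tidy above, then $U\cap M\subset U_0\subset M$. Hence $\Gamma\backslash G/U_0$ is a finite-to-one extension of $\Gamma\backslash G/M$, and has the same entropy. By the proof of (1), $\Gamma\backslash G$ is Bernoulli of entropy $\log\lambda$. ∎
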